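\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\font\cyr=wncyr10
\newcommand{\ncsha}{\mbox{\cyr X}^{\mathrm{NC}}}
\newcommand{\ncshao}{\mbox{\cyr X}^{\mathrm{NC},\,0}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\ot}{\otimes}
\newcommand{\shpr}{\diamond}
\newcommand{\one}{{\bullet}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Free Rota--Baxter algebras and operators on rooted forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard and Guo showed that angularly decorated planar rooted forests, with a recursively defined product, form the free Rota--Baxter algebra on a module. The hard part of their theorem is the associativity of the product.

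This paper gives a short proof in which no triple product is expanded. The linear operators on forests that commute with right concatenation form a Rota--Baxter algebra, because the property of preserving the graph of the grafting map is stable under composition. Forests embed in this algebra and so inherit its associativity. The proof applies to every commutative base ring, weight and module, and it also yields the nonunitary version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the theorem of Ebrahimi-Fard and Guo~\cite{EG} that describes the free Rota--Baxter algebra on a module by rooted forests. The proof is self-contained. It also covers their results on undecorated forests, on nonunitary algebras and on generating sets.
\medskip

Fix an element $\lambda$ of the base ring. A {\bf Rota--Baxter algebra of weight $\lambda$} consists of an associative algebra $R$ and a linear map $P:R\to R$ such that
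\begin{equation}
P(x)P(y)=P\big(P(x)y+xP(y)+\lambda xy\big),\quad \forall\, x,y\in R.
\label{eq:RB}
\end{equation}
The identity is due to Baxter~\cite{Ba}. The free commutative objects were described by Rota~\cite{Ro}, Cartier~\cite{Ca}, and Guo and Keigher~\cite{GK}. The free noncommutative ones were described by bracketed words in~\cite{EG0} and by forests in~\cite{EG}.

Eq.~(\ref{eq:RB}) dictates how two forests must be multiplied, and the problem is to see that the resulting product is associative. In~\cite{EG} this takes an induction on the depths of three forests, an inner induction on their breadths, and a matching of two expansions with eleven terms each. A further induction then gives the universal property. Aguiar and Moreira~\cite{AM}, who treat the nonunitary algebra on one generator, shorten the induction on triples by using the associativity of the double product $P(x)y+xP(y)+\lambda xy$. The approach by Gr\"obner--Shirshov bases~\cite{BCQ} needs a monomial order, a composition-diamond lemma for algebras with operators, and the resolution of three kinds of ambiguities, among them $P(x)P(y)P(z)$. See~\cite{GGSZ} for the related approach by rewriting systems.

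Closest to ours in strategy is the work of Ebrahimi-Fard, Gracia-Bond\'{\i}a and Patras~\cite{EGP}, continued in~\cite{EMP}. Following Rota, they map words to sequences of noncommutative polynomials over a field of characteristic zero, with $P$ the partial sum operator, and they separate the images by leading monomials. That model cannot give the unitary theorem, since $P(1)=(0,1,2,\dots)$ is central there and is not central in the free unitary algebra.
\medskip

Our proof is contained in the diagram
$$
V\xrightarrow{\quad L\quad}E\xrightarrow{\ a\,\mapsto\, a(\one)\ }V,
$$
where $V$ is the module of decorated forests, $\one$ is the tree with one vertex, and $E$ is an algebra of linear operators on $V$. The induction that gives the universal property does not use the associativity of $V$. So once $E$ has a Rota--Baxter operator, that same induction supplies a multiplicative map $L$. The composite of the two arrows is the identity. Hence $V$ embeds in $E$ and is associative. There is no induction on triples, no matching of terms and no ordering of monomials.

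Several ingredients are known. Letting an algebraic structure act on its proposed normal forms is van der Waerden's method for free products of groups~\cite{vdW}. The description of a Rota--Baxter operator as a map whose graph is a subalgebra is in the spirit of Atkinson~\cite{At}. It can be found in~\cite{Uc} for weight zero, with credit to Freeman, and in~\cite[Proposition~2.4]{Da} for any weight. The second equation in~(\ref{eq:Q}) below is the axiom of a Rota--Baxter module of Guo and Lin~\cite{GL}, who note its compatibility with Eq.~(\ref{eq:RB}) and give a module version of Atkinson's description. Lemma~\ref{lem:eval} is in substance the multiplicativity argument of~\cite{EG}, and is proved again here. The step that we have not seen elsewhere is Lemma~\ref{lem:E}. It uses the module axiom to {\em define} a Rota--Baxter operator on $E$, without reference to the product of forests.
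\medskip

Section~\ref{sec:forest} recalls the forests and their product. Section~\ref{sec:free} states the main theorem (Theorem~\ref{thm:main}), proves it in \S\,\ref{ss:proof}, and then treats nonunitary algebras (Theorem~\ref{thm:non}) and generating sets (Corollary~\ref{co:set}).
\medskip

\noindent
{\bf Notations:} Modules, algebras, linear maps and tensor products are taken over an arbitrary commutative unitary ring $\bfk$. All Rota--Baxter algebras have the same weight $\lambda\in\bfk$, which is also arbitrary. A nonunitary algebra is one that is not required to have a unit. We put $M^{\ot 0}=\bfk$ and identify $M^{\ot m}\ot M^{\ot n}$ with $M^{\ot(m+n)}$ for all $m,n\geq 0$.

\section{The product of planar rooted forests}
\label{sec:forest}

The objects and operations in this section are those of~\cite{EG}.

\subsection{Planar rooted forests}

A {\bf tree} means a planar rooted tree. A {\bf forest} is a nonempty finite sequence $T_1\sqcup\cdots\sqcup T_b$ of trees, and $\sqcup$ also denotes the concatenation of forests. Let $\calf$ be the set of forests and $\bfk\,\calf$ the free module on $\calf$. The {\bf grafting} $\lc F\rc$ of a forest $F$ is the tree in which the roots of $F$ become the children of a new root. Write $\one$ for the tree with one vertex and $\ell(F)$ for the number of leaves of $F$, so that
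\begin{equation}
\ell(\one)=1,\qquad \ell(\lc F\rc)=\ell(F),\qquad \ell(F\sqcup G)=\ell(F)+\ell(G).
\label{eq:leaf}
\end{equation}
Every forest can be written in exactly one way as $\one$, as $\lc G\rc$, or as $T\sqcup G$, where $T$ is a tree and $G$ is a forest.

Extend $\lc\ \rc$ linearly and $\sqcup$ bilinearly to $\bfk\,\calf$. The bilinear product $\shpr$ on $\bfk\,\calf$ is defined by recursion on the total number of vertices of the two factors. For trees, put $\one\shpr T=T\shpr\one=T$ and
\begin{equation}
\lc G\rc\shpr\lc G'\rc=\big\lc\, \lc G\rc\shpr G'+G\shpr\lc G'\rc+\lambda\, G\shpr G'\,\big\rc.
\label{eq:tree}
\end{equation}
For forests, multiply the two adjacent trees and keep the others:
\begin{multline}
(T_1\sqcup\cdots\sqcup T_b)\shpr(T'_1\sqcup\cdots\sqcup T'_{b'})\\
=T_1\sqcup\cdots\sqcup T_{b-1}\sqcup(T_b\shpr T'_1)\sqcup T'_2\sqcup\cdots\sqcup T'_{b'}.
\label{eq:forest}
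\end{multline}
By Eq.~(\ref{eq:leaf}) and induction along this recursion, every forest occurring in $F\shpr F'$ has $\ell(F)+\ell(F')-1$ leaves.

\subsection{Angular decoration by a module}
\label{ss:dec}

Let $M$ be a module. For $F\in\calf$, let $M^{\ot F}$ be a copy of $M^{\ot(\ell(F)-1)}$, with elements written $(F;m)$. Put
$$V=\ncsha(M)=\bigoplus_{F\in\calf}M^{\ot F}.$$
When $m$ is a pure tensor (a scalar if $\ell(F)=1$), we call $(F;m)$ a {\bf decorated forest} of {\bf shape} $F$. The factors of $m$ label the angles between consecutive leaves. Decorated forests span $V$. For $u\in M$, define multilinear operations on $V$ by
\begin{align*}
(F;m)\shpr(F';m')&=(F\shpr F';\,m\ot m'),\\
(F;m)\sqcup_u(F';m')&=(F\sqcup F';\,m\ot u\ot m'),\\
\lc(F;m)\rc&=(\lc F\rc;\,m).
\end{align*}
In the first line the right hand side is expanded linearly in $F\shpr F'$, and it makes sense by the count of leaves above. We abbreviate $(\one;1)$ to $\one$ and put
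$$P_M(D)=\lc D\rc,\qquad j_M(u)=\one\sqcup_u\one.$$

The following rules hold for $D,D',D''\in V$ and $u,v\in M$. The first is the associativity of concatenation. The others are the definition of $\shpr$ with the tensors carried along, the last two being read off from Eq.~(\ref{eq:forest}).
\begin{align}
(D\sqcup_uD')\sqcup_vD''&=D\sqcup_u(D'\sqcup_vD''),\label{eq:cat}\\
\one\shpr D&=D\shpr\one=D,\label{eq:unit}\\
\lc D\rc\shpr\lc D'\rc&=\big\lc\,\lc D\rc\shpr D'+D\shpr\lc D'\rc+\lambda\,D\shpr D'\,\big\rc,\label{eq:graft}\\
(D\sqcup_uD')\shpr D''&=D\sqcup_u(D'\shpr D''),\label{eq:left}\\
D\shpr(D'\sqcup_uD'')&=(D\shpr D')\sqcup_uD''.\label{eq:right}
\end{align}

For the three forms of a forest we have
$$M^{\ot\one}=\bfk,\qquad M^{\ot\lc G\rc}\cong M^{\ot G},\qquad M^{\ot(T\sqcup G)}\cong M^{\ot T}\ot M\ot M^{\ot G}.$$
So a linear map on $V$ can be defined recursively by giving its values on $\one$, on $\lc D\rc$ and on $C\sqcup_uD$, by expressions that are linear in each of $C$, $u$ and $D$. Here and below, {\em the letter $C$ denotes a decorated tree, and recursions and inductions are on the total number of vertices.}

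\section{Free Rota--Baxter algebras on a module or a set}
\label{sec:free}

\subsection{Free unitary Rota--Baxter algebra on a module}

The main theorem is~\cite[Theorem~3.4]{EG}. Its proof occupies \S\,\ref{ss:proof}.

\begin{theorem}
\label{thm:main}
For every $\bfk$-module $M$, the following hold in $V=\ncsha(M)$.
\begin{enumerate}
\item The product $\shpr$ is associative, with unit $\one$.
\item The map $P_M$ is a Rota--Baxter operator of weight $\lambda$ for $\shpr$.
\item If $(R,P)$ is a unitary Rota--Baxter algebra and $f:M\to R$ is linear, then exactly one homomorphism $\bar f:V\to R$ of unitary Rota--Baxter algebras satisfies $\bar f\circ j_M=f$.
\end{enumerate}
Thus $(\ncsha(M),\shpr,P_M,j_M)$ is the free unitary Rota--Baxter algebra on $M$.
\end{theorem}

For $M=\bfk$ every $M^{\ot F}$ is a copy of $\bfk$, and $V$ is $\bfk\,\calf$. So the theorem includes~\cite[Theorem~2.3]{EG}:

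\begin{coro}
With the product $\shpr$ and the operator $\lc\ \rc$, the module $\bfk\,\calf$ is a unitary Rota--Baxter algebra.
\end{coro}

\subsection{The proof of Theorem~\ref{thm:main}}
\label{ss:proof}

Let $R$ be a unitary associative algebra, and let $P:R\to R$ and $f:M\to R$ be linear. Define a linear map $\bar f:V\to R$ by the recursion
\begin{equation}
\bar f(\one)=1,\qquad \bar f(\lc D\rc)=P(\bar f(D)),\qquad \bar f(C\sqcup_uD)=\bar f(C)f(u)\bar f(D).
\label{eq:eval}
\end{equation}
Then $\bar f\circ j_M=f$, and
\begin{equation}
\bar f(D\sqcup_uD')=\bar f(D)f(u)\bar f(D'),\quad\forall\, D,D'\in V.
\label{eq:evalcat}
\end{equation}
Indeed, for decorated forests both sides are the product, from left to right, of the values of $\bar f$ on the trees and of $f$ on the labels between them. The first lemma makes no assumption that $\shpr$ is associative.

\begin{lemma}
\label{lem:eval}
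If $P$ satisfies Eq.~$(\ref{eq:RB})$, then $\bar f(D\shpr D')=\bar f(D)\bar f(D')$ for all $D,D'\in V$.
\end{lemma}

\begin{proof}
We use induction on the decorated forests $D$ and $D'$. If either has shape $\one$, apply Eq.~(\ref{eq:unit}). If $D=C\sqcup_uD_1$, then Eqs.~(\ref{eq:left}) and~(\ref{eq:evalcat}) and the induction hypothesis give
$$\bar f(D\shpr D')=\bar f(C)f(u)\bar f(D_1\shpr D')=\bar f(C)f(u)\bar f(D_1)\bar f(D')=\bar f(D)\bar f(D').$$
If $D'$ is a concatenation, use Eq.~(\ref{eq:right}) in the same way. Otherwise $D=\lc D_1\rc$ and $D'=\lc D_1'\rc$. Put $x=\bar f(D_1)$ and $y=\bar f(D'_1)$. By Eq.~(\ref{eq:graft}), the induction hypothesis and Eq.~(\ref{eq:RB}),
\[
\bar f(D\shpr D')=P\big(P(x)y+xP(y)+\lambda xy\big)=P(x)P(y)=\bar f(D)\bar f(D').\qedhere
\]
\end{proof}

We will apply this to the operators that commute with right concatenation:
$$E=\big\{a\in\End_\bfk(V)\ \big|\ a(D\sqcup_uD')=a(D)\sqcup_uD'\ \text{ for all } D,D'\in V,\ u\in M\big\}.$$
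They form a unitary associative algebra under composition.

\begin{lemma}
\label{lem:E}
For each $a\in E$ there is exactly one $q\in E$ such that
\begin{equation}
q(\one)=\lc a(\one)\rc,\qquad q(\lc D\rc)=\big\lc\, q(D)+a(\lc D\rc)+\lambda a(D)\,\big\rc,\quad\forall\, D\in V.
\label{eq:Q}
\end{equation}
If this $q$ is denoted by $Q(a)$, then $(E,Q)$ is a unitary Rota--Baxter algebra.
\end{lemma}

\begin{proof}
An element $q$ of $E$ must satisfy $q(C\sqcup_uD)=q(C)\sqcup_uD$. Together with Eq.~(\ref{eq:Q}), this is a recursion that defines exactly one linear map $q$. That map acts only on the first tree of a decorated forest, so it lies in $E$ by Eq.~(\ref{eq:cat}).

Now extend scalars to $\bfk[\vep]=\bfk\oplus\bfk\vep$, where $\vep^2=\lambda\vep$. Then the algebra $E\oplus\vep E$ acts on $V\oplus\vep V$. Let
$$\Gamma=\{\lc D\rc+\vep D\mid D\in V\}$$
be the graph of the grafting map. For any $q,a\in E$ we have
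\begin{align*}
(q+\vep a)(\one)&=q(\one)+\vep\,a(\one),\\
(q+\vep a)(\lc D\rc+\vep D)&=q(\lc D\rc)+\vep\big(q(D)+a(\lc D\rc)+\lambda a(D)\big).
\end{align*}
So Eq.~(\ref{eq:Q}) says precisely that
\begin{equation}
q+\vep a\ \text{ maps }\ \{\one\}\cup\Gamma\ \text{ into }\ \Gamma.
\label{eq:graph}
\end{equation}
Property~(\ref{eq:graph}) is preserved by $\bfk$-linear combinations, so $Q$ is linear. It is also preserved by composition. Hence, for $a,b\in E$, it holds for
$$\big(Q(a)+\vep a\big)\big(Q(b)+\vep b\big)=Q(a)Q(b)+\vep\big(Q(a)b+aQ(b)+\lambda ab\big).$$
By the uniqueness of $q$, this means that $Q(a)Q(b)=Q\big(Q(a)b+aQ(b)+\lambda ab\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a). For $u\in M$, the operator $h(u):D\mapsto\one\sqcup_uD$ is in $E$ by Eq.~(\ref{eq:cat}). Let $L=\bar h:V\to E$ be the map given by Eq.~(\ref{eq:eval}) for $(R,P,f)=(E,Q,h)$. It is multiplicative by Lemmas~\ref{lem:eval} and~\ref{lem:E}. Writing $L_D$ for $L(D)$, we claim that
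$$L_D(\one)=D,\quad\forall\, D\in V.$$
This is clear for $D=\one$. By induction, using the first equation in~(\ref{eq:Q}) and then the fact that $L_C\in E$, we get
\begin{align*}
L_{\lc D\rc}(\one)&=Q(L_D)(\one)=\lc L_D(\one)\rc=\lc D\rc,\\
L_{C\sqcup_uD}(\one)&=L_C\big(\one\sqcup_uL_D(\one)\big)=L_C(\one)\sqcup_uL_D(\one)=C\sqcup_uD.
\end{align*}
So $L$ is an injective multiplicative map into an associative algebra, and therefore $\shpr$ is associative. Its unit is $\one$ by Eq.~(\ref{eq:unit}).
\smallskip

(b). This is Eq.~(\ref{eq:graft}).
\smallskip

(c). By Lemma~\ref{lem:eval}, the map $\bar f$ of Eq.~(\ref{eq:eval}) is a homomorphism with $\bar f\circ j_M=f$. Eqs.~(\ref{eq:unit}), (\ref{eq:left}) and~(\ref{eq:right}) give
\begin{equation}
C\sqcup_uD=C\shpr j_M(u)\shpr D.
\label{eq:gen}
\end{equation}
So every such homomorphism satisfies the recursion~(\ref{eq:eval}) and equals $\bar f$.
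\end{proof}

\begin{remark}
It follows that $L_D(D')=L_DL_{D'}(\one)=D\shpr D'$. Thus $L$ is the left regular representation, and $Q$ extends the map $L_D\mapsto L_{\lc D\rc}$ to all of $E$. Passing to $E$ is what shortens the proof. The set $E$ is visibly closed under composition, whereas for the set of left multiplications this closure is equivalent to the associativity of $\shpr$.
\end{remark}

\subsection{Free nonunitary Rota--Baxter algebra on a module}

A forest is {\bf ladder-free} if it differs from $\one$ and has no subtree $\lc\one\rc$, that is, no vertex whose only child is a leaf. Let $\calf^0$ be the set of ladder-free forests and let $\calf^1=\calf^0\cup\{\one\}$. By definition,
\begin{equation}
\lc G\rc\in\calf^0\iff G\in\calf^0,\qquad F\sqcup G\in\calf^0\iff F,G\in\calf^1.
\label{eq:ladder}
\end{equation}
Put
$$V^0=\ncshao(M)=\bigoplus_{F\in\calf^0}M^{\ot F}.$$
The next result is~\cite[Theorem~3.6]{EG}. For $M=\bfk$ its first part is~\cite[Proposition~2.4]{EG}.

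\begin{theorem}
\label{thm:non}
For every $\bfk$-module $M$, the following hold.
\begin{enumerate}
\item The submodule $\ncshao(M)$ contains $j_M(M)$ and is closed under $\shpr$ and $P_M$.
\item With these operations and the map $j_M$, it is the free nonunitary Rota--Baxter algebra on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a). The statements on $j_M$ and $P_M$ follow from Eq.~(\ref{eq:ladder}). We show by induction that $D\shpr D'\in V^0$ when $D$ and $D'$ have ladder-free shapes. If $D=C\sqcup_uD_1$, then $D_1\shpr D'\in V^0$, either by induction or because $D_1$ has shape $\one$. So $D\shpr D'=C\sqcup_u(D_1\shpr D')$ is in $V^0$ by Eq.~(\ref{eq:ladder}). The same argument applies if $D'$ is a concatenation. Otherwise both shapes are graftings of ladder-free forests. The three products on the right of Eq.~(\ref{eq:graft}) are then in $V^0$ by induction, and so are their graftings.
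\smallskip

(b). Let $(R,P)$ be a nonunitary Rota--Baxter algebra and let $f:M\to R$ be linear. Adjoin a unit to get the associative algebra $\tilde R=\bfk\oplus R$, and extend $P$ linearly by $P(1)=0$. The extension need not satisfy Eq.~(\ref{eq:RB}), but Eq.~(\ref{eq:eval}) still defines a map $\bar f:V\to\tilde R$ that satisfies Eq.~(\ref{eq:evalcat}). We have $\bar f(V^0)\subseteq R$, since $R$ is an ideal containing $P(\tilde R)$ and $f(M)$.

Run the induction of Lemma~\ref{lem:eval} on pairs with shapes in $\calf^1$. By Eq.~(\ref{eq:ladder}), it involves only such pairs. It uses Eq.~(\ref{eq:RB}) only in its last case, where $D_1,D'_1\in V^0$ and hence $x,y\in R$. So the induction remains valid, and $\bar f:V^0\to R$ is a homomorphism of nonunitary Rota--Baxter algebras with $\bar f\circ j_M=f$.

For uniqueness it suffices that $j_M(M)$ generates $V^0$ under $\shpr$ and $P_M$. This follows by induction from Eqs.~(\ref{eq:ladder}) and~(\ref{eq:gen}), where a factor $C$ or $D$ of shape $\one$ contributes only a scalar.
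\end{proof}

\subsection{Free Rota--Baxter algebras on a set}

Let $X$ be a set and let $\bfk\,X$ be the free module on $X$. Taking $M=\bfk\,X$ gives~\cite[Theorems~3.8 and~3.9]{EG}.

\begin{coro}
\label{co:set}
With the map $x\mapsto\one\sqcup_x\one$, the algebra $\ncsha(\bfk\,X)$ $($resp. $\ncshao(\bfk\,X))$ is the free unitary $($resp. nonunitary$)$ Rota--Baxter algebra on $X$. It has a basis consisting of the decorated forests
$$(F;\,x_1\ot\cdots\ot x_{\ell(F)-1}),\qquad x_i\in X,$$
with $F\in\calf$ $($resp. $F\in\calf^0)$, an empty tensor being read as $1$.
\end{coro}

\begin{proof}
Maps $X\to R$ correspond bijectively to linear maps $\bfk\,X\to R$, so freeness follows from Theorems~\ref{thm:main} and~\ref{thm:non}. The basis is obtained from the basis $X^n$ of $(\bfk\,X)^{\ot n}$.
\end{proof}

\end{document}
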